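# A short proof of Sobolev-norm posterior contraction in infinite-dimensional exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolera, Favaro and Giordano proved that, in infinite-dimensional exponential families, an $\alpha$-regular Gaussian series prior gives posterior contraction in the $H_s$-norm at rate $n^{-(\alpha\wedge\beta-s)/(2\alpha+2\gamma+d)}$. Their proof uses Wasserstein dynamics, Poincaré inequalities and infinite-dimensional Laplace approximation. We give a short, self-contained proof that bounds Bayes' formula directly, using one variance computation, one Gaussian integral and convexity along rays. It needs fewer hypotheses. For density and Poisson intensity estimation it lowers their smoothness requirement from $5d/2$ to $d/2$.

## 1. The theorem and what was known

Let $H_0$ be a real Hilbert space with orthonormal basis $(e_k)_{k\ge1}$, and let $0<\lambda_1\le\lambda_2\le\cdots$ satisfy $\lambda_k\asymp k^{1/d}$. The Hilbert scale $(H_s)_{s\in\mathbb R}$ has norms
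$$\|h\|_s^2=\sum_k\lambda_k^{2s}h_k^2,\qquad h=\sum_k h_ke_k .$$
Thus $\|h\|_s\le\lambda_1^{s-t}\|h\|_t$ for $s\le t$.

Fix $p\ge0$ and consider probability densities, with respect to a $\sigma$-finite measure, of the form
$$f_\theta(x)=\exp\{\tau_x(\theta)-M(\theta)\},\qquad\theta\in H_p .$$
Here $x\mapsto\tau_x\in H_p^*=H_{-p}$ is measurable and $M$ is finite on $H_p$. The data $X^{(n)}=(X_1,\dots,X_n)$ are i.i.d. from $f_{\theta_0}$, where $\theta_0\in H_\beta$ and $\beta>p$. We write $\mathbb E$ and $\mathbb P$ for expectation and probability under $\theta_0$.

Under the prior $\Pi$, the coordinates $\theta_k$ are independent $\mathcal N(0,\lambda_k^{-2\alpha-d})$ variables, where $\alpha>p$. Put
$$I(\theta)[h]=\operatorname{Var}_\theta\tau_{X_1}(h),\qquad K(h)=\mathbb E\log\frac{f_{\theta_0}}{f_{\theta_0+h}}(X_1),$$
and, for a given $\gamma\ge0$,
$$b=\alpha\wedge\beta,\qquad \varepsilon_n(s)=n^{-(b-s)/(2\alpha+2\gamma+d)} .$$

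The assumptions of Dolera, Favaro and Giordano [1] are as follows.

- **(A1)** There are $R_0>0$ and $0<c_0\le C_0$ such that $I(\theta_0)[h]\le C_0\|h\|_{-\gamma}^2$ for all $h\in H_p$. Whenever $\|\theta-\theta_0\|_p\le R_0$, we have $\mathbb E_\theta\|\tau_{X_1}\|_{-p}<\infty$ and $I(\theta)[h]\ge c_0\|h\|_{-\gamma}^2$ for all $h\in H_p$.
- **(A2)** $M$ is twice continuously Fréchet differentiable. There are $m\in[0,p]$, $q\in(0,1]$ and $C_K,R_K>0$ such that $|K(h)-\frac12I(\theta_0)[h]|\le C_K\|h\|_m^{2+q}$ for all $h\in H_p$ with $\|h\|_m\le R_K$.
- **(A3)** There are $r_K\ge\gamma$, $c_\varphi>0$ and a nondecreasing $\varphi\ge0$, positive on $(0,\infty)$ and with $\varphi(u)\gtrsim u^2$ near $0$, such that $K(h)\ge\varphi(c_\varphi\|h\|_{-r_K})$ for all $h\in H_p$.
- **(A4)** $\mathbb E\exp\{\|\tau_{X_1}-\mathbb E\tau_{X_1}\|_{-m}/A_T\}<\infty$ for some $A_T>0$.

**Theorem 1** ([1, Theorem 3.5]). *Assume (A1)–(A4), $m+\gamma>d/2$ and*
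$$qb>\max\{(2+q)p+2r_K,\ (2+q)m+2\gamma+d\}.\tag{1}$$
*If $\alpha>\beta$, assume also that*
$$2\alpha<(2+q)(\beta-m)-2\gamma-d.\tag{2}$$
*Then, for every $0\le s<b$ and every $L_n\to\infty$,*
$$\mathbb E\,\Pi\big(\|\theta-\theta_0\|_s>L_n\varepsilon_n(s)\,\big|\,X^{(n)}\big)\to0.\tag{3}$$

Theorem 1 improved on Dolera, Favaro and Mainini [2], who needed a prior diagonal in an eigenbasis of $I(\theta_0)$ and obtained slower rates. Optimal rates for derivatives were known earlier for particular models and priors, for example for densities with spline priors [10].

To our knowledge, the only existing proof of Theorem 1 is that of [1, Appendices A and B]. It consists of four propositions and eight lemmas. It uses the Benamou–Brenier formula, the Brascamp–Lieb inequality, the Bakry–Émery criterion on convex domains, Galerkin limits and an infinite-dimensional Laplace approximation. Its localisation steps also use a Hilbert-space Bernstein inequality, Gaussian small-ball asymptotics and Gaussian isoperimetry.

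## 2. What is new

We prove Theorem 1 with none of these tools, and without tests or entropy bounds. It is a special case of the following result.

**Theorem 2.** *Assume $\mathbb E\|\tau_{X_1}\|_{-p}<\infty$. Suppose that there are $t\in[p,b)$ with $t+\gamma>d/2$, and $r,c_1,C_1>0$, such that*
$$c_1\|h\|_{-\gamma}^2\le K(h)\le C_1\|h\|_{-\gamma}^2\qquad\text{whenever }\|h\|_t\le r.\tag{Q}$$
*Then there is a constant $C$ such that, for all $n\ge1$, $L>0$ and $s\in[-\gamma,t]$,*
$$\mathbb E\,\Pi\big(\|\theta-\theta_0\|_s>L\varepsilon_n(s)\,\big|\,X^{(n)}\big)\le C\big(L^{-2}+\varepsilon_n(t)^2\big).\tag{4}$$
*Moreover, (3) holds for every $s\in[-\gamma,b)$ and every $L_n\to\infty$.*

The last sentence follows from (4), because (Q) remains true, with a different $r$, when $t$ is increased.

Our deduction of Theorem 1 does not use (A3), (A4), condition (2), or the Fisher information at any point other than $\theta_0$. Of condition (1) it uses only $qb>(2+q)m+2\gamma$.

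Section 3 contains the whole proof of both theorems. Section 4 contains two complements: improved applications, and the expected Wasserstein bound that [1] obtains in the course of its proof.

**The idea.** The difficulty is that (Q) bounds $K$ below only in a weak norm, and only on a ball of a strong norm. We add to $nK$ a quadratic penalty on the high frequencies, chosen so that its exponential has a controlled integral under the prior. The sum is convex, and it dominates a multiple of a squared norm on a ball of that same norm. This lower bound extends along rays to the whole space, so the posterior never has to be localised.

**Credit.** The ingredients have precedents. Bounding the denominator of Bayes' formula by prior mass is standard [3, 12]. Letting the prior control the high frequencies is familiar from testing-based proofs [4, 5, 7, 9]. Passing from local to global bounds by convexity is classical in M-estimation [6]. Spokoiny and Panov [11] combine concavity with a dual-norm bound on the score to study posteriors under Gaussian priors, assuming bounds on third and fourth derivatives. Our contribution is to combine these ideas through the norm and the penalised function $\Phi$ below.

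## 3. The proof

### Theorem 2 implies Theorem 1

Put $t_0=((2+q)m+2\gamma)/q$ and $t=t_0\vee p$. Then $t<b$ by (1), and $t+\gamma\ge m+\gamma>d/2$. Since $m=\frac{2}{2+q}(-\gamma)+\frac{q}{2+q}t_0$, Hölder's inequality gives
$$\|h\|_m^{2+q}\le\|h\|_{-\gamma}^2\,\|h\|_{t_0}^q .$$
Choose $r$ so small that $\|h\|_t\le r$ implies $\|h\|_m\le R_K$ and $C_K\|h\|_{t_0}^q\le c_0/4$. For such $h$, (A2) gives
$$|K(h)-\tfrac12I(\theta_0)[h]|\le\tfrac{c_0}4\|h\|_{-\gamma}^2 .$$
By (A1) at $\theta_0$, (Q) holds with $c_1=c_0/4$ and $C_1=C_0$, and $\mathbb E\|\tau_{X_1}\|_{-p}<\infty$. ∎

### Proof of Theorem 2

All constants are independent of $n$ and of the data. The constant $C$ may change from line to line.

**The likelihood.** Let $T=\mathbb E\tau_{X_1}$ and $\Delta=\sum_{i=1}^n(\tau_{X_i}-T)$, both elements of $H_{-p}$. We have
$$K(h)=M(\theta_0+h)-M(\theta_0)-T(h)=\log\mathbb E\,e^{\tau_{X_1}(h)-T(h)} .$$
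So $K$ is convex and nonnegative, and $K(0)=0$.

Let $\pi$ and $\nu$ be the prior and posterior laws of $h=\theta-\theta_0$. Since $t<b$, we have $\int\|h\|_t^2\,d\pi<\infty$, so we may work on $H_t$. Bayes' formula reads
$$d\nu=Z^{-1}e^{\ell}\,d\pi,\qquad \ell(h)=\Delta(h)-nK(h),\qquad Z=\int e^\ell\,d\pi.\tag{5}$$
Here $0<Z<\infty$, because $-\infty<\ell\le\Delta$ and $\Delta(h)$ is Gaussian under $\pi$.

The function $z\mapsto K(ze_k)$ is the cumulant generating function of a centred variable. Hence (Q) gives
$$\mathbb E\,\Delta(e_k)^2=n\lim_{z\to0}\frac{2K(ze_k)}{z^2}\le2C_1n\lambda_k^{-2\gamma}.\tag{6}$$

**The norm.** Put
$$a=\alpha+\tfrac d2,\qquad N=n^{1/(2a+2\gamma)},\qquad u_k=\lambda_k/N,\qquad\rho=N^{a-b},\qquad R=rN^{a-t}.$$
Then $\varepsilon_n(s)=N^{s-b}$ and $\rho^2\ge N^d\ge1$. On $H_t$ define
$$w_k=N^{2a}\max(u_k^{-2\gamma},u_k^{2t}),\qquad|h|^2=\sum_kw_kh_k^2,\qquad|h|_+^2=\sum_{k:\,u_k>1}w_kh_k^2 .$$
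Note that $w_k=n\lambda_k^{-2\gamma}$ when $u_k\le1$. For $s\in[-\gamma,t]$ we have $w_k\ge N^{2a}u_k^{2s}$, and therefore
$$\|h\|_s\le N^{s-a}|h|=\varepsilon_n(s)\,|h|/\rho.\tag{7}$$
So the goal is to show that $|h|$ is at most of order $\rho$ under $\nu$.

We will sum over $k$ as follows. Choose $\kappa>0$ with $\lambda_k\ge\kappa k^{1/d}$ for all $k$. For every nonincreasing $g\ge0$,
$$\sum_kg(u_k)\le\int_0^\infty g(\kappa x^{1/d}/N)\,dx\le C\rho^2\int_0^\infty g(u)\,u^{d-1}\,du.\tag{8}$$

**Step 1: the noise.** Let $\xi^2=\sum_k\Delta(e_k)^2/w_k$. By Cauchy–Schwarz, and then by (6), (8) and $2(t+\gamma)>d$,
$$|\Delta(h)|\le\xi\,|h|,\qquad\mathbb E\xi^2\le2C_1\sum_k\min\big(1,u_k^{-2(t+\gamma)}\big)\le C\rho^2.\tag{9}$$

**Step 2: the prior.** We claim that there is a constant $A$ such that
$$\int e^{|h|_+^2/6}\,d\pi\le e^{A^2\rho^2},\qquad\pi(|h|\le A\rho)\ge e^{-A^2\rho^2}.\tag{10}$$

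Under $\pi$, the variables $\sqrt{w_k}\,h_k$ are independent $\mathcal N(\mu_k,v_k)$, where
$$\mu_k^2=w_k\theta_{0,k}^2,\qquad v_k=w_k\lambda_k^{-2a}=\max\big(u_k^{-2(a+\gamma)},u_k^{-2(a-t)}\big).$$
Completing the square gives, whenever $1+zv_k>0$,
$$\int e^{-zw_kh_k^2/2}\,d\pi=e^{-F_k(z)},\qquad 2F_k(z)=\log(1+zv_k)+\frac{z\mu_k^2}{1+zv_k}.\tag{11}$$

Let $S=\sum_kF_k(1)$. By (8) and $2(a-t)>d$, we have $\sum_k\log(1+v_k)\le C\rho^2$. Also
$$\frac{w_k}{1+v_k}\le\min(\lambda_k^{2a},w_k)\le N^{2a}u_k^{2b}=\rho^2\lambda_k^{2b},$$
where the second inequality uses $b\le a$ if $u_k\le1$, and $t\le b$ if $u_k>1$. Hence $2S\le C\rho^2+\rho^2\|\theta_0\|_b^2$. We can therefore fix $A$ such that $S+1\le A^2\rho^2/2$ for all $n$.

If $u_k>1$, then $v_k\le1$. In that case $(1+v_k)(1-v_k/3)\ge1$ and $3-v_k\ge1+v_k$, so $-F_k(-1/3)\le F_k(1)$. By independence and monotone convergence,
$$\int e^{|h|_+^2/6}\,d\pi\le e^{S},\qquad e^{-S}=\int e^{-|h|^2/2}\,d\pi\le\pi(|h|\le A\rho)+e^{-S-1}.$$
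Since $e^{-S}-e^{-S-1}\ge e^{-S-1}$, both parts of (10) follow.

**Step 3: convexity.** If $|h|\le R$, then $\|h\|_t\le r$ by (7), so (Q) applies. Since $|h|^2-|h|_+^2\le n\|h\|_{-\gamma}^2\le|h|^2$, we get
$$c_1\big(|h|^2-|h|_+^2\big)\le nK(h)\le C_1|h|^2\qquad\text{for }|h|\le R.\tag{12}$$
Let $c=\min(c_1,1/6)$ and define
$$\Phi(h)=nK(h)+|h|_+^2/6 .$$
By (12), $\Phi(h)\ge c|h|^2$ for $|h|\le R$. As $\Phi$ is convex and $\Phi(0)=0$, for $|h|>R$ we have
$$\Phi(h)\ge\frac{|h|}R\,\Phi\Big(\frac{Rh}{|h|}\Big)\ge cR|h| .$$
Thus
$$\Phi(h)\ge c\,|h|\min(|h|,R)\qquad\text{for all }h\in H_t.\tag{13}$$

**Step 4: Bayes' formula.** Put $\eta=\rho+\xi$, so that $\mathbb E\eta^2\le C\rho^2$ by (9).

For the denominator, suppose that $A\rho\le R$ and integrate only over $\{|h|\le A\rho\}$. By (9), (12) and (10),
$$Z\ge\exp\{-A\rho\xi-C_1A^2\rho^2-A^2\rho^2\}\ge e^{-C_2\eta^2}\tag{14}$$
for a constant $C_2$.

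For the numerator, fix a constant $B\ge\max(A,2/c)$ with $cB^2/4\ge A^2+C_2$. Let $x>0$ and $y=\min(x,R)$, and suppose that $B\eta\le y$. Then $A\rho\le R$ and $\xi\le cy/2$. For $|h|>x$, (9) and (13) give
$$\ell(h)\le\xi|h|-\Phi(h)+|h|_+^2/6\le-cxy/2+|h|_+^2/6 .$$
Exponentiate, integrate using (10), and divide by (14). This gives
$$\nu(|h|>x)\le\exp\{-cxy/2+(A^2+C_2)\eta^2\}\le e^{-cxy/4}\qquad\text{on }\{B\eta\le y\}.\tag{15}$$

By Markov's inequality, $e^{-z}\le1/z$ and $\rho\ge1$,
$$\mathbb E\,\nu(|h|>x)\le\mathbb P(B\eta>y)+e^{-cy^2/4}\le C\rho^2/y^2 .$$
Take $x=L\rho$. Then $\rho^2/y^2\le L^{-2}+\rho^2/R^2$, and $\rho/R=\varepsilon_n(t)/r$. By (7), this proves (4). ∎

This completes the proof of Theorems 1 and 2.

## 4. Complements

### 4.1 The three models of [1]

For the first two models, suppose that the scale consists of functions on $[0,1]^d$, that $\|\cdot\|_0$ is the $L^2$-norm, and that $H_p$ embeds continuously in $C([0,1]^d)$ for $p>d/2$. This is the case for the wavelet scales used in [1].

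- In *density estimation*, $f_\theta=e^\theta/\int e^\theta$ and $\tau_x=\delta_x$, and the functions in the scale have integral zero.
- In *Poisson intensity estimation*, each $X_i$ is a Poisson process with intensity $e^\theta$, and $\tau_{X_i}$ is its counting measure.

**Corollary 3.** *In both models, (3) holds with $\gamma=0$ for all $\alpha,\beta>d/2$ and all $0\le s<\alpha\wedge\beta$.*

Theorems 4.1 and 4.3 of [1] give this for $5d/2<\alpha\le\beta$.

*Proof.* Take $t=p\in(d/2,b)$. The norm $\|\tau_{X_1}\|_{-p}$ is bounded in the first model, and at most a constant times a Poisson variable in the second.

Choose $r$ so that $\|h\|_t\le r$ implies $\|h\|_\infty\le1$, and consider such $h$. The function $\psi(z)=e^z-1-z$ satisfies $\psi(z)\asymp z^2$ on $[-2,2]$, and $\theta_0$ is bounded. In the Poisson model,
$$K(h)=\int\psi(h)\,e^{\theta_0}\asymp\|h\|_0^2 .$$
In the density model,
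$$K(h)=\log\Big(1+\int\psi\big(h-T(h)\big)f_{\theta_0}\Big)\asymp\min_{z\in\mathbb R}\int(h-z)^2f_{\theta_0}\asymp\min_{z\in\mathbb R}\int(h-z)^2=\|h\|_0^2 .$$
So (Q) holds, and Theorem 2 applies. ∎

The third model is $Y=G\theta_0+n^{-1/2}W$, where $W$ is Gaussian white noise and $G$ is linear with $\|Gh\|\asymp\|h\|_{-\gamma}$. For $\alpha,\beta>(d/2-\gamma)\vee0$, take $t=p$ strictly between $(d/2-\gamma)\vee0$ and $b$. Then (5) holds with
$$K(h)=\tfrac12\|Gh\|^2,\qquad \Delta=\sqrt n\,W\circ G .$$
Here $\mathbb E\Delta(e_k)^2=n\|Ge_k\|^2$, so $\Delta\in H_{-p}$ almost surely. The proof of Theorem 2 uses the model only through (5), (6), (Q) and the convexity of $K$, all of which hold. It therefore also gives [1, Theorem 4.4], which needs a separate proof there.

### 4.2 The Wasserstein bound

The proof in [1] passes through a bound $O(\varepsilon_n(s))$ on the expected 2-Wasserstein distance in $H_s$ between the posterior and $\delta_{\theta_0}$. This is not part of Theorem 1, but it also follows from (15). The squared distance equals $\int\|h\|_s^2\,d\nu$, so the next result suffices. Its moment hypothesis is implied by (A4).

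**Proposition 4.** *Under the hypotheses of Theorem 2, suppose that $\mathbb E\|\tau_{X_1}\|_{-p}^j<\infty$ for all $j\ge1$. Then, for every $s\in[-\gamma,b)$,*
$$\mathbb E\int\|\theta-\theta_0\|_s^2\,d\Pi(\theta\mid X^{(n)})=O(\varepsilon_n(s)^2).$$

Here, and only here, we use a standard moment inequality, which follows from [8, Theorem 6.20]. For $j\ge2$ and independent centred random elements $\zeta_i$ of a separable Banach space with finite $j$-th moments,
$$\mathbb E\Big\|\sum_i\zeta_i\Big\|^j\le D_j\Big\{\Big(\mathbb E\Big\|\sum_i\zeta_i\Big\|\Big)^j+\sum_i\mathbb E\|\zeta_i\|^j\Big\},\tag{16}$$
where $D_j$ depends only on $j$.

*Proof.* Increase $t$ so that $s\le t$, and take $n$ so large that $A\rho\le R$. By (7), it suffices to show that $\mathbb E\int|h|^2\,d\nu\le C\rho^2$.

On the event $\{B\eta\le R\}$, (15) gives $\nu(|h|>x)\le e^{-cx/4}$ for all $x\ge B\eta$, because $B\eta\ge1$. Hence $\int|h|^2\,d\nu\le B^2\eta^2+C$ on this event. Its contribution to the expectation is at most $C\rho^2$.

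On the complement a crude bound is enough. Since $w_k\le Cn\lambda_k^{2t}$,
$$V:=\sum_k(v_k+\mu_k^2)=\int|h|^2\,d\pi\le Cn .$$
For $z=-1/(2V)$ we have $zv_k\ge-1/2$, so $-2F_k(z)\le(v_k+\mu_k^2)/V$. Thus (11) gives $\int e^{|h|^2/(4V)}\,d\pi\le e^{1/2}$. Also $\ell(h)\le\xi|h|\le|h|^2/(8V)+2V\xi^2$. By Jensen's inequality and (14),
$$\int|h|^2\,d\nu\le8V\log\int e^{|h|^2/(8V)}\,d\nu\le8V\big(C_2\eta^2+2V\xi^2+\tfrac12\big)\le Cn^2\eta^2 .$$

Now $\xi$ is the norm of $\sum_i(\tau_{X_i}-T)$ in the dual of $(H_t,|\cdot|)$. By (7) with $s=p$, the $i$-th summand has dual norm at most $N^{p-a}\|\tau_{X_i}-T\|_{-p}$. So (16) and (9) give, for each sufficiently large fixed $j$,
$$\mathbb E\eta^j\le C\big(\rho^j+nN^{(p-a)j}\big)\le C\rho^j,$$
where $C$ may depend on $j$. The event $\{B\eta>R\}$ therefore contributes at most
$$Cn^2(B/R)^{j-2}\,\mathbb E\eta^j\le Cn^2\rho^2(\rho/R)^{j-2}.$$
Since $\rho/R=\varepsilon_n(t)/r$ decays polynomially in $n$, this is $O(\rho^2)$ when $j$ is large enough. ∎

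## References

1. E. Dolera, S. Favaro and M. Giordano. Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130, 2026.
2. E. Dolera, S. Favaro and E. Mainini. Strong posterior contraction rates via Wasserstein dynamics. *Probab. Theory Related Fields* 189 (2024), 659–720.
3. S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28 (2000), 500–531.
4. E. Giné and R. Nickl. Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. *Ann. Statist.* 39 (2011), 2883–2911.
5. S. Gugushvili, A. W. van der Vaart and D. Yan. Bayesian linear inverse problems in regularity scales. *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020), 2081–2107.
6. N. L. Hjort and D. Pollard. Asymptotics for minimisers of convex processes. Technical report, 1993; arXiv:1107.3806.
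7. B. Knapik and J.-B. Salomond. A general approach to posterior contraction in nonparametric inverse problems. *Bernoulli* 24 (2018), 2091–2121.
8. M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
9. K. Ray. Bayesian inverse problems with non-conjugate priors. *Electron. J. Stat.* 7 (2013), 2516–2549.
10. W. Shen and S. Ghosal. Posterior contraction rates of density derivative estimation. *Sankhyā A* 79 (2017), 336–354.
11. V. Spokoiny and M. Panov. Accuracy of Gaussian approximation in nonparametric Bernstein–von Mises theorem. arXiv:1910.06028, 2019.
12. A. W. van der Vaart and J. H. van Zanten. Rates of contraction of posterior distributions based on Gaussian process priors. *Ann. Statist.* 36 (2008), 1435–1463.
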